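\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On threefolds uniruled by conics, cubics and quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a globally generated big line bundle on a threefold $X$, with $d=H^3$ and $n=h^0(H)-1$. Knutsen, Novelli and Sarti found the optimal bound $d<2n-10$ for uniruledness by lines. We find the optimal bound for every other uniruledness degree when $n$ is large, assuming (as one must) that $|H|$ is not two-to-one. It is $d<\frac{27}{10}(n-9)$ for degree two, $d<\frac{32}{11}(n-3)$ for degree three, and $d<3n-9$ for every degree from four on. For degrees two, three and four we also prove sharp bounds valid for all $n$.
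\end{abstract}

\maketitle

\section{Introduction}

A nondegenerate threefold of degree $d<3n-7$ in $\PP^n$ is uniruled, because Castelnuovo's genus bound makes its canonical class negative on curve sections. One would like to read off from $d$ and $n$ the degree of the rational curves which cover it.

For surfaces this problem was treated by Reid \cite{Re}, and for lines also by Horowitz \cite{Ho}. For threefolds, Mella \cite{Me} gave a birational classification in the range $d<2n-4$. Building on it, Knutsen, Novelli and Sarti \cite[Thm.~1.1]{KNS} proved that a threefold with a globally generated big line bundle $H$, where $d:=H^3$ and $n:=h^0(H)-1$, is uniruled of $H$-degree one if $d<2n-10$ and $(d,n)\ne(27,19)$. They also showed that this bound is optimal. We know of no optimal bound for any other uniruledness degree.

In this article we extend their theorem to all degrees. The first step is the case of conics.

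\begin{thm}\label{conics}
Let $X$ be a reduced and irreducible complex projective threefold and $H$ a globally generated big line bundle on $X$. Assume that the morphism defined by $|H|$ does not have degree two onto its image. Set $d:=H^3$ and $n:=h^0(X,H)-1$.

If $d<\frac{27}{10}(n-9)$, then $X$ is uniruled of $H$-degree at most two, except possibly when $32\le n\le 34$ and $d\ge n+30$.
\end{thm}

Exceptions do occur: the $4$-uple embedding of $\PP^3$ and its projections from one or two of its points. Beyond conics there are only two further steps.

\begin{thm}\label{quartics}
There is an effectively computable constant $n_0$ with the following property. Let $(X,H)$ be as in Theorem \ref{conics}, and assume that
\[ d<3n-40, \qquad\text{or that}\qquad d<3n-9 \ \text{ and }\ n\ge n_0 .\]
Then $X$ is uniruled of $H$-degree at most four. It is uniruled of $H$-degree at most three, unless $d\ge\frac{32}{11}(n-3)$ and $X$ is swept out by quartic surfaces.
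\end{thm}

The constant $40$ cannot be lowered, because of $(\PP^3,\cO(5))$. Together with \cite{KNS}, which gives the first column below, and Examples \ref{ex1} and \ref{ex2}, the theorems give the complete picture for large $n$.

\begin{cor}\label{table}
Let $(X,H)$ be as above, with $n\ge n_0$. Then $X$ is uniruled of $H$-degree at most $m$ whenever $d<D_m(n)$, where
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
m&1&2&3&\ge4\\ \hline
D_m(n)&2n-10&\frac{27}{10}(n-9)&\frac{32}{11}(n-3)&3n-9
\end{array}
\]
For each $m$ there are, for infinitely many $n$, such pairs with $d=D_m(n)$ which are not uniruled of $H$-degree at most $m$.
\end{cor}

These results apply in particular to all nondegenerate threefolds in $\PP^n$, however singular. The hypothesis on $|H|$ is automatic when $d<2n-4$. It cannot be omitted beyond that range, since there are double covers of general type of threefolds of minimal degree with $d=2n-4$.

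Mella's classification does not reach the range $d\ge 2n-4$, so we argue differently, according to the Seshadri constant $\eps$ of $H$ at a very general point. If $\eps$ is large, an Okounkov body reduces the problem to comparing the volume of a lattice polytope with its number of lattice points. If $\eps$ is small, we find, apart from bounded cases, a family of surfaces of degree at most $18$, and we bound $d$ by degenerating one of them to unions of planes. The slope $\frac{32}{11}$ comes from an unstable quartic surface.

Several tools are borrowed. Differentiation at a very general point is due to Ein, K\"uchle and Lazarsfeld \cite{EKL}. We use it as Nakamaye \cite{Na} does, and along chains of curves in the spirit of Hwang and Keum \cite{HK}. The link between infinitesimal Okounkov bodies and Seshadri constants is from \cite{KL}, and their Borel-fixed shape from \cite{FL}. Section \ref{surfaces} rests on the Chow weights of \cite{Mu,KSZ} and is modelled on slope inequalities for fibrations \cite{Xi}. For the role of unstable hypersurfaces in such inequalities see \cite{BS}, and for unstable quartic surfaces see \cite{Sh}.

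Section \ref{basic} contains the preliminaries. In Section \ref{seshadri} we study small Seshadri constants and reduce both theorems to Propositions \ref{propS} and \ref{propL}. These are proved in Sections \ref{surfaces} and \ref{lattice}. Section \ref{final} discusses what remains open for small $n$.

\section{Definitions and preliminary results}\label{basic}

\subsection{The uniruledness degree}
Degrees of curves and surfaces are taken with respect to $H$. We say that $X$ is \emph{uniruled of $H$-degree at most $m$} if a rational curve of degree at most $m$ passes through its general point. We denote the least such $m$ by $u$, with $u=\infty$ if there is none. The rational curves of degree less than $u$ lie in a proper closed subset.

If the morphism $\varphi$ defined by $|H|$ has degree at least three, then $d\ge3(n-2)$ and there is nothing to prove. Passing to a resolution preserves $d$ and $u$ and does not decrease $n$, and the conclusions of the theorems for the resolution imply those for $X$. So \emph{from now on $X$ is smooth and $\varphi$ is birational onto its image}. We set
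\[ V:=H^0(X,H),\qquad h:=\dim V=n+1 .\]
``Large'' always means larger than an effectively computable absolute constant.

\subsection{Very general points}
We write $\Omega\subset X$ for the complement of a countable union of proper closed subsets, and shrink it when needed. We may assume that $\varphi$ is an embedding near $\Omega$, and that the Seshadri constant
\[ \eps:=\inf_{Z\ni x}\frac{H\cdot Z}{\mult_xZ}\]
is the same at all $x\in\Omega$. We may also assume that an irreducible curve through one point of $\Omega$ has a deformation through any other point of $\Omega$, with the same numerical class, geometric genus and multiplicity. Let $V_t(x)\subset V$ be the space of sections of multiplicity at least $t$ at $x$, and let $a_t:=\dim V_t(x)/V_{t+1}(x)$ for $x\in\Omega$.

\begin{lemma}[cf.\ \cite{EKL,Na}]\label{diff}
Let $x\in\Omega$.
\begin{itemize}
\item[(a)] If an irreducible variety $Z\ni x$ lies in the base locus of $V_t(x)$, then every section in $V_{t+j}(x)$ has multiplicity at least $j+1$ along $Z$.
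\item[(b)] For every effective divisor $D$ and every irreducible curve $Z\ni x$,
\[ \mult_ZD\ge\mult_xD-\frac{D\cdot Z}{\mult_xZ}. \]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The spaces $V_t(x)$ form vector bundles over a dense open set. Let $\mathcal Z$ be a component of $\{(x,z): z\in \mathrm{Bs}\,V_t(x)\}$ containing $\{x\}\times Z$. As $x$ is general, $\mathcal Z$ contains the diagonal, so it dominates the second factor. Extend the given section to a local family $s(x,\cdot)\in V_{t+j}(x)$. Its $x$-derivatives of order at most $j$ lie in $V_t(x)$, hence vanish on $\mathcal Z$. The $x$-directions span the normal space of $\mathcal Z$ at a general point. So $s$ has multiplicity at least $j+1$ along $\mathcal Z$, and hence along $Z$.

(b) Part (a) holds simultaneously for countably many complete linear systems. For their members, (b) follows on taking $t=\lfloor D\cdot Z/\mult_xZ\rfloor+1$. Fix an ample divisor $A$ and a representative $L$ of each numerical class. If $D\equiv L$ and $\eta>0$ is rational, then $L-D+\eta A$ is ample. So $mD+A'\in|m(L+\eta A)|$ for some $m$ and some effective $A'$ avoiding $x$. Apply (b) to this divisor and let $\eta\to0$.
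\end{proof}

\begin{lemma}\label{nested}
Let $Y_\tau=\{t=\tau\}$, where $t$ is a local analytic coordinate on $X$. Let $W_j$ be the space of coefficients of $(t-\tau)^j$ in the sections of $V$ which vanish to order at least $j$ along $Y_\tau$. If the dimensions of these spaces are constant near $\tau$, then $W_{j+1}\subset W_j$ for all $j$.
\end{lemma}

\begin{proof}
Extend a section vanishing to order $j+1$ to a family of such sections, and differentiate with respect to $\tau$.
\end{proof}

\subsection{Staircases}
An \emph{elementary move} in $\NN^k$ lowers one coordinate by one, and possibly raises an earlier coordinate by one. A \emph{staircase} is a nonempty finite set $A\subset\NN^k$ closed under elementary moves. It is \emph{saturated} if $A=\conv(A)\cap\ZZ^k$. The lattice points in the convex hull of a staircase form a saturated staircase. The \emph{height} of $A$ is the maximum of its last coordinate. We write $\Vol A$ for $k!$ times the volume of $\conv A$, and
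\[ \Delta_s:=\{(a,b,c)\in\NN^3: a+b+c\le s\}. \]

Take general local coordinates $x_1,x_2,x_3$ at $x\in\Omega$. To a nonzero section attach the exponent $(a,b,c)$ in its Taylor series for which $(a+b+c,c,b)$ is lexicographically least. Let $A_X$ be the set of exponents obtained from $V$. It has $h$ elements, of which $a_t$ have \emph{degree} $a+b+c=t$.

\begin{lemma}\label{okounkov}
$A_X$ is a staircase, and $d\ge\Vol(A_X\cup\Delta_s)$ for every integer $0\le s\le\eps$.
\end{lemma}

\begin{proof}
Differentiating with respect to $x$ shows that the initial forms of sections of $V$ span a space closed under partial derivatives. So $A_X$ is closed under lowering a coordinate. It is closed under the other moves because generic initial spaces are Borel-fixed \cite[\S15.9]{Ei}. Our valuation comes from a flag on the blow-up of $x$, so the Okounkov body of $H$ is a convex body of volume $d/6$ \cite[Thm.~A]{LM}. It contains $A_X$. For $s'<\eps$ and $m\gg0$ the system $|mH|$ separates $\lfloor ms'\rfloor$-jets at $x$, by \cite[Thm.~5.1.17]{La} applied to $\varphi(X)$. So the body contains $\Delta_s$.
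\end{proof}

Let $B\subset\NN^2$ be a staircase of height $r$. Its \emph{mean width} $\lambda$ is the average length of the horizontal sections of $\conv B$. Setting $\ell:=|B|/(r+1)-1$, we have
\begin{equation}\label{width}
r/2\le\ell\le\lambda .
\end{equation}
The first inequality holds since $B$ contains all $(a,b)$ with $a+b\le r$. For the second, let $r>0$ and let $y_0,\dots,y_r$ be the lengths of the sections at integer heights. By concavity, $r\lambda\ge\sum y_b-\frac12(y_0+y_r)\ge\frac r{r+1}\sum y_b\ge r\ell$.

If two such staircases are placed at levels $c<c'$ in $\NN^3$, their convex hull has
\begin{equation}\label{prism}
\Vol\ \ge\ (c'-c)\big((2r+r')\lambda+(r+2r')\lambda'\big).
\end{equation}
Indeed, matching horizontal sections at proportional heights shows that $(1-t)\conv B+t\conv B'$ has area at least $((1-t)r+tr')((1-t)\lambda+t\lambda')$, which is Bonnesen's inequality. Now integrate over $t$.

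\section{Threefolds with small Seshadri constant}\label{seshadri}

Theorem \ref{quartics} says that, apart from the case of quartic surfaces, $u\ge4$ implies
\begin{equation}\tag{$*$}
d\ge3h-43,\qquad\text{and}\qquad d\ge 3h-12\ \text{ if $h$ is large.}
\end{equation}

\begin{defn}
Let $k\in\{2,3\}$, and set $e_2:=9$ and $e_3:=18$. An irreducible surface $Y\subset X$ meeting the locus where $\varphi$ is an embedding is \emph{$k$-small} if $H^2\cdot Y\le e_k$ and the polarized normalization of $\varphi(Y)$ is not $(\PP^2,\cO(k+1))$.

We say that $X$ satisfies $(S_k)$ if it contains only finitely many $k$-small surfaces, and through each $x\in\Omega$ passes an irreducible curve $Z_x$ with
\[ q:=\mult_xZ_x\ge2,\qquad H\cdot Z_x<(k+1)q .\]
In this case we remove the $k$-small surfaces from $\Omega$, and take $q$ and the numerical class $Z$ of $Z_x$ independent of $x$.
\end{defn}

\begin{lemma}\label{chains}
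Assume $(S_k)$.
\begin{itemize}
\item[(a)] Every prime divisor $Y$ meeting $\Omega$ has $Y\cdot Z\ge q$. Hence it occurs in a member of $|H|$ with multiplicity at most $k$.
\item[(b)] We have $a_{3k}\le1$, and $a_t=0$ for $t>3k$.
\item[(c)] If $k=2$ and $h\ge31$, then $h\le 32$ and $d\ge\frac{27}{10}(h-10)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to show that $Z_y\not\subset Y$ for very general $y\in Y$. Suppose the contrary. On a smooth surface, a family of irreducible curves with a point of multiplicity $q\ge2$ sweeping out the surface has self-intersection at least $q^2-q+1$ (\cite[Lemma 1]{Xu}, \cite[Thm.~A]{KSS}). The Hodge index theorem on a resolution of $Y$ gives
\[ H^2\cdot Y\le\frac{((k+1)q-1)^2}{q^2-q+1}. \]
This is less than $10$ for $k=2$ and less than $18$ for $k=3$. There are no such curves on $(\PP^2,\cO(k+1))$. So $Y$ is $k$-small, a contradiction.

(b) Let $D\in|H|$ have multiplicity $t>2k$ at $x$. By Lemma \ref{diff}(b), $D$ has multiplicity at least $t-k$ along $Z_x$, hence at least $t-2k$ along $Z_y$ for each $y\in Z_x\cap\Omega$. There are infinitely many such curves $Z_y$, since $Z_y$ is singular at $y$. So the closure of their union has a two-dimensional component $Y$ meeting $\Omega$, independent of $D$, and
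\begin{equation}\label{fixedY}
D\ge(t-2k)Y .
\end{equation}
By (a), $t\le3k$. If $t=3k$, then $(D-kY)\cdot Z<q$. So $D-kY$ avoids $\Omega$ and cannot move, which gives $a_{3k}\le1$.

(c) For small $\tau\ne0$ the plane $x_1=\tau$ meets $Z_x$ in $q$ distinct points near $x$. Choose two of them and rescale by $1/\tau$. Along a sequence $\tau\to0$ they converge to a scheme of length two in $\PP(T_xX)$. Its ideal is $I=(z,Q)$, with $z$ linear and $Q$ quadratic. The $j$-th powers of the ideals of a flat family of complete intersections define a flat family. Hence a section of any line bundle with multiplicity at least $j$ along $Z_x$ has its initial form at $x$ in $I^j$. Counting monomials in $z$ and $Q$ gives
\[ \dim I_3=8,\qquad \dim (I^2)_4=9,\qquad \dim (I^j)_{j+1}\le4. \]
By Lemma \ref{diff}(b), $a_3\le8$ and $a_4\le9$. Since $(H-Y)\cdot Z<2q$, the initial forms of a given degree of sections of $H-Y$ span a space of dimension at most $4$. So $a_5\le4$ by \eqref{fixedY}. Thus
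\[ (a_0,\dots,a_6)\le(1,3,6,8,9,4,1), \]
and $h\le32$. As $h\ge31$, at most one unit is missing. If $a_4=9$, then $a_3=8$, because the derivatives of $(I^2)_4$ span $I_3$. So $a_3=8$ in any case. The part of $A_X$ of degree at most $3$ is therefore $\Delta_3\setminus\{(0,0,3),(0,1,2)\}$, which has $\Vol=25$.

Let $v_t$ be the normalized area of the polygon spanned by the points of $A_X$ of degree $t$. Two consecutive polygons span a body with $\Vol=v_t+v_{t,t+1}+v_{t+1}$. The mixed area $v_{t,t+1}$ is an integer. By Minkowski's inequality it is at least $\sqrt{v_tv_{t+1}}$, strictly so for two-dimensional polygons which are not homothetic. We have $v_3=7$ and $v_4\ge a_4-2$. So the part of degree at most $4$ has $\Vol\ge25+20$ if $a_4=8$, and $\Vol\ge25+22$ if $a_4=9$.

If $a_6=1$, a pyramid adds $2v_4$. This gives $d\ge57$ for $a_4=8$ and $d\ge61$ for $a_4=9$. If $a_6=0$, then $a_4=9$ and $a_5=4$, and we add $v_4+v_{4,5}\ge7+3$. Hence $d\ge57$ if $h=31$, and $d\ge61$ if $h=32$.
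\end{proof}

One shape of $A_X$ needs a separate argument.

\begin{lemma}\label{leaves}
Assume $(1,0,3)\in A_X$ and $(0,4,0)\notin A_X$. Then some prime divisor meeting $\Omega$ occurs in a member of $|H|$ with multiplicity at least $h/10-1$.
\end{lemma}

\begin{proof}
Here $V$ separates $3$-jets at a general point. The space $W$ of initial forms of degree $4$ has dimension $10$, and its restriction to a general line $z=0$ has dimension $4$. Moreover $W$ contains a form $z^3l$, with $l=l(z)$ linear and not proportional to $z$. Differentiating three times with respect to the choice of $z$ shows that the restriction of $W$ consists of all multiples of $l$. So $W$ has a base point on a general line, and therefore a common factor. Hence $W$ is the space of all quartic multiples of a linear form (this is a case of Green's theorem \cite{Gr}).

Locally, the kernels of these linear forms are spanned by vector fields $\partial_1,\partial_2$. Complete them to a frame by $\partial_3$, write $\xi_1,\xi_2,\xi_3$ for the symbols, and trivialize $H$. No nonzero operator of order at most $3$ kills $V$. The symbols of the operators of order $4$ killing $V$ are exactly the quartics in $\xi_1,\xi_2$. So these operators are the combinations, with function coefficients, of five operators
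\[ P_i=\partial_1^{4-i}\partial_2^{\,i}-R_i,\qquad 0\le i\le4,\quad \operatorname{ord}R_i\le3 .\]
Write $[\partial_1,\partial_2]\equiv\theta\partial_3$ modulo $\partial_1,\partial_2$. Let $f_i$ be the part divisible by $\xi_3$ of the cubic symbol of $R_i$. The operator $\partial_1P_{i+1}-\partial_2P_i$ kills $V$ and has order at most $4$, so
\[ \xi_1f_{i+1}-\xi_2f_i=(4-i)\,\theta\,\xi_1^{3-i}\xi_2^{\,i}\xi_3\qquad(0\le i\le3). \]
Multiplying by $\xi_1^i\xi_2^{3-i}$ and summing gives $\xi_1^4f_4-\xi_2^4f_0=10\,\theta\,\xi_1^3\xi_2^3\xi_3$. Hence $\theta=0$, and by Frobenius' theorem we may take the $\partial_i$ to be coordinate fields.

Suppose that $\partial_3$ occurs in some $R_i$. Let $j\le3$ be the highest order of a term containing it, and now let $f_i$ be the symbol of these terms of order $j$. Writing $\partial_1P_{i+1}-\partial_2P_i$ as a combination of $P_0,\dots,P_4$ gives $\xi_1f_{i+1}=\xi_2f_i$. Then $\xi_1^4$ divides $f_0$, so all $f_i$ vanish, a contradiction.

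Thus the $P_i$ are tangent to the leaves, and the restriction of a section to a leaf is determined by its $3$-jet along the leaf at one point. In Lemma \ref{nested} we therefore have $\dim W_j\le\dim W_0\le10$. As $\sum\dim W_j=h$, the claim follows.
\end{proof}

The remaining source of small Seshadri constants is a family of plane cubics.

\begin{lemma}\label{elliptic}
Assume that $h\ge57$, that $\eps\ge3$, and that a curve of degree $3$ and geometric genus one passes through each point of $\Omega$. Then $(*)$ holds, or $X$ contains infinitely many $3$-small surfaces.
\end{lemma}

\begin{proof}
A two-dimensional covering family of these curves gives analytic coordinates $(y_1,y_2,z)$ near a very general point, in which the curves are $y=\mathrm{const}$. Let $Z$ be the normalization of the curve $y=0$, and take the axes of $y$ general. Expand a section as $\sum s_p(z)y^p$, and call $p=(a,b)$ leading if $(a+b,b)$ is least with $s_p\ne0$. Let $W_p$ be the space of leading coefficients with exponent $p$. Then $W_0=V|_Z$ has dimension $3$.

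Differentiate with respect to the origin and to the direction of the axis $y_2=0$, as in Lemma \ref{nested}. This gives $W_p\subset W_{p'}$ whenever $p\mapsto p'$ is an elementary move. So the sets $B_j:=\{p:\dim W_p>j\}$ are staircases $B_0\supset B_1\supset B_2$, with $h=\sum|B_j|$. Let $r_j$ and $\lambda_j$ be their heights and mean widths, and let $R:=r_0+r_1+r_2$.

Suppose $R\ge3$. The space $U:=\bigoplus W_py^p$ defines a birational map on $Z\times\CC^2$, and $\dim U^m\le h^0(mH)$ for all $m$. So the moving part $L$ of $U$ on a smooth model has $L^3\le d$. If $M_p$ is the moving part of $W_p$, then $H^0(Z,mM_p)y^{mp}\subset H^0(mL)$. As $Z$ is elliptic, $\deg M_p\ge2$ on $B_1$, and $\deg M_p=3$ on $B_2$. Consider the Okounkov body of $L$ for the valuation given by $p$ and the order at a general point of $Z$. It contains $B_0,B_1,B_2$ at the levels $0,2,3$. By \eqref{width} and \eqref{prism},
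\[ d-3h\ge(r_0+2r_1-3)\lambda_0+(2r_0+3r_1+r_2-3)\lambda_1+(r_1-r_2-3)\lambda_2-3R-9. \]
We have $\lambda_2\le2\lambda_1$, and $\lambda_2\le\lambda_1$ if $r_1=r_2$. Therefore
\[ d-3h\ge(R-3)(\lambda_0+2\lambda_1)-3R-9\ge\tfrac12R(R-9)-9\ge-19 .\]
If $R\ge4$ and $d<3h$, these inequalities bound $R$ and $\lambda_0$, and hence $h$.

Let $t_1$ be the largest multiplicity of a divisor $D_1\in|H|$ at $x\in\Omega$. Then $a+b\le t_1$ on $B_0$, so $h\le(R+3)t_1+3$. If $(*)$ fails, we are therefore in one of two cases:
\begin{itemize}
\item[(i)] $R\le2$, $t_1\ge11$ and $d\le 3h-44\le15t_1-35$;
\item[(ii)] $R\le3$, $t_1$ is large and $d<3h-12<18t_1$.
\end{itemize}
Let $t_2$ be the largest integer such that $V_{t_2}(x)$ is nonzero and has no fixed component through $x$. Let $D_2$ be the moving part of its general member. The cycle $D_1\cdot D_2$ has degree at most $d$ and multiplicity at least $t_1t_2$ at $x$. Hence $d\ge3t_1t_2$, so $t_2\le4$ in case (i) and $t_2\le5$ in case (ii).

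Let $Y\ni x$ be a fixed component of $V_{t_2+1}(x)$. By Lemma \ref{diff}(a), $D_1\ge(t_1-t_2)Y$. So $H^2\cdot Y\le d/(t_1-t_2)<19$ in both cases. As $t_1-t_2>3$, the cubic through a very general point of $Y$ lies in $D_1$, hence in $Y$. This excludes $(\PP^2,\cO(4))$. So a $3$-small surface passes through every $x\in\Omega$.
\end{proof}

Two estimates remain. We state them here and postpone their proofs.

\begin{prop}\label{propS}
Assume that $u>k$ and that $X$ contains infinitely many $k$-small surfaces.
\begin{itemize}
\item[(a)] If $k=2$, then $d\ge\frac{27}{10}(h-10)$.
\item[(b)] If $k=3$, then either $(*)$ holds, or $u=4$, $d\ge\frac{32}{11}(h-4)$ and $X$ is swept out by quartic surfaces.
\end{itemize}
\end{prop}

\begin{prop}\label{propL}
Let $A\subset\NN^3$ be a saturated staircase of height $s\ge3$ with $h$ elements.
\begin{itemize}
\item[(a)] If $h\ge31$, then $\Vol A\ge\frac{27}{10}(h-10)$, or else $33\le h\le35$ and $\Vol A\ge h+29$.
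\item[(b)] If $s\ge4$, then $\Vol A\ge3h-43$, and $\Vol A\ge3h-12$ if $h$ is large.
\item[(c)] Let $s=3$, and assume that $A$ has at most one point of degree $9$ and none of higher degree. Then $\Vol A\ge3h-43$, unless $(1,0,3)\in A$ and $(0,4,0)\notin A$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{conics}]
Assume that $u\ge3$ and $d<\frac{27}{10}(n-9)=\frac{27}{10}(h-10)$.

Suppose first that $n\le29$, so that $d<2n-4$. By \cite[Thm.~1.1]{KNS} we have $d\ge2n-10$, which forces $n\ge21$. We use Mella's classification \cite[Thm.~5.3]{Me}, as stated in \cite[Thm.~3.1, Lemma 3.2, Table 1]{KNS}. It says that a $\sharp$-minimal model of a pair with $d<2n-4$ is fibered in lines, planes, quadrics or Veronese surfaces, or belongs to a list of $\mathbb Q$-Fano threefolds. Passing to this model decreases neither $n$ nor $u$ \cite[Lemma 2.6]{KNS}. The only members of the list with $n\ge21$ are $(\PP(1,1,2,3),\cO(6))$ and $(\PP(1,1,1,2),\cO(4))$. Both are covered by conics, namely the fibers of the projection to the first three coordinates. So $u\le2$, a contradiction.

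Hence $h\ge31$. Curves through points of $\Omega$ have degree at least $3$. So if $\eps<3$, then $(S_2)$ holds or there are infinitely many $2$-small surfaces. This contradicts Lemma \ref{chains}(c) or Proposition \ref{propS}(a). Thus $\eps\ge3$. Apply Lemma \ref{okounkov} and Proposition \ref{propL}(a) to the saturation of $A_X\cup\Delta_3$. We get $n\le34$, $d\ge n+30$ and $d\ge62$. The last inequality forces $n\ge32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartics}]
Assume $u\ge4$. By Proposition \ref{propS}(b) we may suppose that there are only finitely many $3$-small surfaces, hence finitely many $2$-small ones. We must prove $(*)$.

For $h\le56$ it follows from Theorem \ref{conics}, as then $\frac{27}{10}(h-10)>3h-44$, and the exceptions also satisfy $d\ge 3h-43$. So let $h\ge57$. By Lemma \ref{chains}(c), $\eps\ge3$. If $\eps\ge4$, apply Proposition \ref{propL}(b) to the saturation of $A_X\cup\Delta_4$.

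If $\eps<4$, there is a curve $Z_x$ through $x\in\Omega$ with $H\cdot Z_x<4\mult_xZ_x$. If it is smooth at $x$, it is a nonrational cubic, and Lemma \ref{elliptic} applies. Otherwise $(S_3)$ holds. Then $h\le|\Delta_9|$ by Lemma \ref{chains}(b), so we only need $d\ge3h-43$. This follows from Lemma \ref{chains}(b) and Proposition \ref{propL}(b),(c), applied to the saturation $A$ of $A_X\cup\Delta_3$, unless $A$ has height $3$, contains $(1,0,3)$ and omits $(0,4,0)$. In that case the top layer of $A$ is spanned by points of $A_X$, so $(1,0,3)\in A_X$. Lemma \ref{leaves} then contradicts Lemma \ref{chains}(a).
\end{proof}

The following examples show that the bounds are sharp.

\begin{example}\label{ex1}
For $a\ge3$ the pair $(\PP^2\times\PP^1,\cO(3,a))$ has $u=3$, $n=10a+9$ and $d=27a=\frac{27}{10}(n-9)$.

Quartics in $\PP^3$ through $j\le2$ points give $(d,n)=(64-j,34-j)$. Here $u\ge3$, since the class is the sum of $\cO(3)$ and the class of the planes through these points. The pair $(\PP^3,\cO(5))$ has $u=5$ and $d=125=3n-40$.

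If $Y\subset\PP^3$ is a smooth quartic, then $(Y\times\PP^1,\cO(1,a))$ has $u=a$, $n=4a+3$ and $d=12a=3n-9$.
\end{example}

\begin{example}\label{ex2}
Consider the bundle $\PP(\cO(6a)\oplus\cO(3a)\oplus\cO(2a)\oplus\cO)$ over $\PP^1$, with tautological class $H$, fiber class $\Phi$ and relative coordinates $x_1,\dots,x_4$. Let $X\in|4H-12a\Phi|$ be given by
\[ x_1^2x_4^2+x_2^4+x_1x_3^3=0 .\]
Then $n=11a+3$ and $d=44a-12a=\frac{32}{11}(n-3)$. We claim that $u\ge4$. As $x_1$ is a section of $H-6a\Phi$, a horizontal curve through a general point has degree at least $6a$.

Setting $y=x_1x_4$, a fiber is birational to the surface $y^2+x_2^4+x_1x_3^3=0$ in $\PP(1,1,1,2)$. This is a del Pezzo surface with one $E_6$ point and canonical class $\cO(-1)$. On it $H$ is given by $\langle x_1^2,x_1x_2,x_1x_3,y\rangle$, whose base scheme is curvilinear of length four at a smooth point. On the resolution we get $H=\cO(2)-\sum_1^4E_i$ and $K=\cO(-1)+\sum_1^4E_i$, so $H+2K$ is effective. A rational curve $C$ in a covering family therefore has $H\cdot C\ge-2K\cdot C\ge4$.
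\end{example}

\section{Threefolds swept out by small surfaces}\label{surfaces}

Here we prove Proposition \ref{propS}. The $k$-small surfaces have bounded degree, so they are Zariski dense in some family of positive dimension. We can therefore choose one, $Y$, to which Lemma \ref{nested} applies and which is not covered by rational curves of degree less than $\min(u,5)$.

Set $e:=H^2\cdot Y$ and $N:=\dim W_0$, so that $\varphi(Y)$ is a nondegenerate surface of degree $e$ in $\PP^{N-1}$. Surfaces of degree at most three are covered by lines or conics. So $e\ge4$ and $N\ge4$.

Choose a basis $x_1,\dots,x_N$ of $W_0$ and integers $w_1\ge\dots\ge w_N\ge w_{N+1}:=0$ such that $W_j=\langle x_i:w_i\ge j\rangle$. We may take $x_N$ general in $W_0$. Then
\begin{equation}\label{sumw}
\textstyle\sum w_i=h-N .
\end{equation}
Let $F$ be a resolution of $Y$ on which the moving part $M_i$ of each system $\langle x_1,\dots,x_i\rangle$ is free, and set
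\[ m_i:=H\cdot M_i\le e,\qquad \delta_i:=M_i^2 .\]
Thus $m_1=\delta_1=\delta_2=0$ and $m_N=\delta_N=e$. Define three vectors by
\[
\begin{array}{c|ccc}
 & i\le N-2 & i=N-1 & i=N\\ \hline
T_1(i)& e&2e&3e\\
T_2(i)& m_i+m_{i+1}&2e&3e\\
T_3(i)&\delta_i+\delta_{i+1}+\delta_{i+2}&2e+\delta_{N-1}&3e
\end{array}
\]

\begin{lemma}\label{weights}
If a convex combination $T$ of $T_1,T_2,T_3$ satisfies $T(i)\ge\gamma i+\sigma$ for all $i$, then $d\ge\gamma(h-N)+\sigma w_1$.
\end{lemma}

\begin{proof}
Degenerate $\varphi(Y)$ by successive one-parameter subgroups of the diagonal torus to a monomial scheme. Its cycle is a sum of $e$ coordinate planes, each given by a triple of indices. The standard monomials $x^\alpha$ of degree $m$ are linearly independent on $Y$. For each $0\le j\le\sum\alpha_iw_i$, some product of $m$ sections of $V$ vanishes to order $j$ along $Y$ with leading coefficient $x^\alpha$. These products are linearly independent in $H^0(mH)$. Letting $m\to\infty$, we get
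\begin{equation}\label{chow}
d\ge\sum_{\text{planes }\{a,b,c\}}(w_a+w_b+w_c)=\sum_i(w_i-w_{i+1})\,\nu(i),
\end{equation}
where $\nu(i)$ counts the indices $\le i$ in all the triples. Always $\nu(N-1)\ge2e$ and $\nu(N)=3e$. By \eqref{sumw} it suffices to find, for each $j$, a degeneration with $\nu\ge T_j$.

For $T_1$, first degenerate to the cone over the section $x_1=0$. Then every triple contains the index $1$.

For $T_3$, scale $x_N,x_{N-1},\dots$ to zero in turn. At each step the limit cycle contains the direct image under the projection forgetting that coordinate. So at least $\delta_j$ triples lie in $\{1,\dots,j\}$. A triple in $\{1,\dots,j\}$ has at least one, two or three indices $\le i$ when $j=i+2$, $i+1$ or $i$ respectively. Hence $\nu\ge T_3$.

For $T_2$, first degenerate to the cone over the curve $x_N=0$, and then project this curve in the same way. For $j<N$, at least $m_j$ triples consist of $N$ and two indices $\le j$. Hence $\nu\ge T_2$.
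\end{proof}

We first treat surfaces in $\PP^3$.

\begin{lemma}\label{hyper}
Let $N=4$. If $e\ge5$ or $u\ge5$, then $d\ge3(h-4)$. If $e=4$, then $d\ge\frac{80}{29}(h-4)$, and $d\ge\frac{32}{11}(h-4)$ when $u\ge4$.
\end{lemma}

\begin{proof}
Let $f$ be the equation of $\varphi(Y)$, let $v$ be the least weight of a monomial of $f$, and let $w:=\sum w_i=h-4$. Degenerating $f$ to a monomial of weight $v$, we get $d\ge ew-v$ from \eqref{chow}. Subtracting $w_4$ from all weights lowers $ew-v$ by $3ew_4$ and $w$ by $4w_4$. So to prove $ew-v\ge\gamma w$ with $\gamma\le3$, we may assume $w_4=0$.

The form $f$ is not divisible by $x_1$. Its multiplicity along the line $x_1=x_2=0$ is at most $e-3$, since otherwise the planes through this line would cut out lines or conics. Let $\mu\le e-1$ be its multiplicity at $(0:0:0:1)$. These three facts give
\[ v\le ew_2,\qquad v\le(e-3)w_1+3w_3,\qquad v\le\mu w_1 .\]
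If $e\ge6$, then $v\le ew/2\le(e-3)w$. If $e=5$, then $w\ge v/5+v/3$, so $v\le2w$. If $e=4$, then $w\ge\frac14v+\frac13v+\frac23w_1$. This gives $v\le\frac{36}{29}w$, and $v\le\frac{12}{11}w$ when $\mu\le2$.

If $e=4$ and $\mu=3$, write $f=x_4g_3+g_4$. The lines in $\PP^2$ through a common zero of $g_3$ and $g_4$ map to rational curves of degree at most three covering $Y$. So $u\ge4$ implies $\mu\le2$.

It remains to show that $e=4$, $\mu\le2$ and $v>w$ imply $u\le4$. As $f$ has no monomial of weight at most $w$, we have $\mu=2$ and, up to a scalar,
\[ f=x_1^2x_4^2+x_4(x_1g_2+cx_2^3)+g_4, \]
with forms $g_2,g_4$ in $x_1,x_2,x_3$. If $c\ne0$, then $w_2\ge v/3$. Since $w_1+w_3\ge\frac13v+\frac23w_1\ge\frac23v$, this contradicts $v>w$. So $c=0$. For general $g_2,g_4$, such a surface is birational to the del Pezzo surface $y^2+yg_2+g_4=0$ of degree two, where $y=x_1x_4$, and $H$ is given by a subsystem of $|-2K|$. The fibers of a conic bundle structure then have degree at most four. By specialization, $Y$ is covered by rational curves of degree at most four.
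\end{proof}

From now on $N\ge5$. Let $g$ be the genus of a general curve of the system $W_0$ on $F$, and let $\kappa:=-K_F\cdot H=e-2g+2$.

\begin{lemma}\label{numerics}
\begin{itemize}
\item[(a)] For $i<N$ we have $m_i\ge\min(2i-2,\,i-1+g)$. If $\delta_i=0$, then $m_i\ge3(i-1)$.
\item[(b)] If $\delta_i>0$, then $\delta_i\ge i-2$ and $\delta_i\ge\min(2i-4,\,2i-2+K_F\cdot M_i)$.
\item[(c)] If $\kappa>e/3$, then $F$ is rational.
\item[(d)] Either $K_F+\frac2{k+1}H$ is pseudoeffective, or $g=\binom{k+1}2$ and $K_F+\frac3{k+2}H$ is pseudoeffective.
\item[(e)] $g\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), apply Clifford's theorem and Riemann--Roch to $M_i$ on a general curve of $W_0$ and of $|M_i|$ respectively. If $\delta_i=0$, then $M_i$ is a sum of at least $i-1$ moving curves, each of degree at least three.

(c) The surface $F$ is ruled, as $\kappa>0$. Suppose it is irrational, with rulings of degree $m\ge3$. Contract to a $\PP^1$-bundle $F_0$ and write $H=H_0-\sum b_jE_j$, where $0\le b_j\le m$. From $(K_{F_0}+\frac2mH_0)^2=0$ and $K_{F_0}^2\le0$ we get $-K_{F_0}\cdot H_0\le H_0^2/m$. So $\kappa\le(H_0^2-\sum b_j^2)/m\le e/3$.

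(d) If $K_F+\frac2{k+1}H$ is not pseudoeffective, run its minimal model program. It cannot end with a ruling, whose fibers would have degree at most $k$. So it ends with $\PP^2$, and $H=\cO(b)-\sum b_jE_j$ with $b<\frac32(k+1)$. General lines, and lines through a base point, show that $b\ge k+1$ and $b-b_j\ge k+1$. The case $b=k+1$ is excluded because $Y$ is $k$-small. So $b=k+2$ and all $b_j\le1$.

(e) By (d) we may assume $\kappa\le2e/3$, so $g\ge2$. If $g=2$, then $F$ is rational by (c). Then $|K_F+H|$ is a pencil of degree two, which is impossible.
\end{proof}

In particular $m_2\ge3$, and
\begin{equation}\label{T2}
e\ge\min(2N-4,\,N-2+g)>N,\qquad T_2(i)\ge\min(4i-2,\,2i-1+2g)
\end{equation}
for $i\le N-2$. Thus $T(N)=3e>3N$ for every $T$, and we only consider $i<N$ below.

\begin{proof}[Proof of Proposition \ref{propS}(a)]
Lemma \ref{hyper} settles $N=4$, since $\frac{80}{29}>\frac{27}{10}$. Let $N\ge5$. As $e\le9$ we have $N\le8$, so it suffices to find $T$ with $T(i)\ge\frac{27}{10}i$. If $N\le2g$, then $T_2$ will do, by \eqref{T2}.

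Otherwise $g=3$, $N\in\{7,8\}$ and $e\ge N+1$. Then $\delta_i\ge i-2$ for $i\ge5$, and $T_2\ge(3,7,10,13,15,17)$ in the range $i\le N-2$. Take $T=\frac1{10}(T_1+7T_2+2T_3)$. In this range
\[ 10\,T\ge(29,\,57,\,84,\,113,\,137,\,164), \]
where the last entry occurs only for $(e,N)=(9,8)$. Finally $10\,T(N-1)\ge20(N+1)+2(N-3)\ge27(N-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propS}(b)]
Lemma \ref{hyper} settles $N=4$, so let $N\ge5$. If $K_F+\frac12H$ is pseudoeffective, then $e\le4g-4$, and Lemma \ref{numerics} gives
\begin{equation}\label{couple}
2\delta_i+m_i\ge4(i-1)
\end{equation}
whenever $\delta_i>0$. For $i=N$ this reads $3e\ge4(N-1)$. Otherwise $g=6$, and \eqref{T2} applies. As $e\le18$, we get $N\le14$ in both cases.

We will find $T$ with $T(i)>3i$ for all $i$. There are finitely many numerical possibilities, so Lemma \ref{weights} then gives $d\ge3h-42+\sigma w_1$ with an absolute constant $\sigma>0$. Since $w_1\ge h/14-1$, this proves $(*)$.

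\smallskip
\emph{Case 1: $N<2g$.} By Lemma \ref{numerics}(a), $T_2(i)\ge3i$, with strict inequality for $2\le i\le N-2$. It is also strict for $i=N-1$ if $\delta_{N-1}=0$. So $T=2\eta T_1+(1-3\eta)T_2+\eta T_3$ works for small $\eta>0$.

\smallskip
In the remaining cases $N\ge2g$. Then $e\ge N-2+g$, so $\kappa\ge N-g\ge g$ and $e<3\kappa$. Hence $F$ is rational. Suppose that $F$ has a fibration with fibers $G$ of degree three. These have genus one, so $K_F+G$ is effective and $\kappa\le3$. This forces $(e,N,g)=(7,6,3)$. Outside this case we therefore have
\begin{equation}\label{four}
m_i\ge4(i-1)\quad\text{whenever }\delta_i=0 .
\end{equation}

\emph{Case 2: $(e,N,g)=(7,6,3)$.} Here $\delta_4>0$, so \eqref{couple} gives $\delta_4\ge3$ and $\delta_5\ge5$. Thus $T_2\ge(3,7,10,13,14)$ and $T_3\ge(0,3,8,15,19)$, and
\[ 16T_1+63T_2+21T_3\ge(301,\,616,\,910,\,1246,\,1505). \]

\emph{Case 3: \eqref{four} holds and $K_F+\frac12H$ is pseudoeffective.} Now \eqref{couple} holds for all $i$. Take $T=\frac18(T_1+4T_2+3T_3)$. For $i\le N-2$, using \eqref{couple} for $i$ and $i+1$,
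\[ 16\,(T(i)-3i)\ge2e+5(m_i+m_{i+1})+6\delta_{i+2}-24i-12 .\]
Also $\delta_{i+2}\ge2i+2-e/2\ge2i+4-2g$. If $i>g$, then $e\ge i+g$ and $m_i+m_{i+1}\ge2i-1+2g$, so the right side is at least $7$. If $i\le g$, it is at least
\[ 5(m_i+m_{i+1})+2\delta_{i+2}-16i-4 .\]
This is positive for $i\ge4$ by \eqref{T2}. It is positive for $i=3$, since either $\delta_5\ge3$ or $m_3+m_4\ge20$. As $m_2\ge4$, it is positive for $i=2$ and nonnegative for $i=1$. Finally
\[ T(N-1)\ge2e+\tfrac38(2N-4-\tfrac e2)\ge\tfrac{19}6(N-1)-\tfrac34>3(N-1), \]
because $3e\ge4(N-1)$ and $N\ge6$. Moving a little weight to $T_1$ makes the inequality strict for $i=1$ too.

\smallskip
\emph{Case 4: \eqref{four} holds, $g=6$ and $K_F+\frac35H$ is pseudoeffective.} Take $T=\frac19(7T_2+2T_3)$. Let $i\le N-2$. If $\delta_i=0$, then $T_2(i)\ge\max(4,8i-8)$, which suffices. If $\delta_i>0$, then $\delta_j\ge\max(j-2,2j-12)$ for $j\ge i$, because $e\le18$. Hence
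\begin{align*}
9T(i)&\ge7(4i-2)+2(3i-3)>27i &&(3\le i\le6),\\
9T(i)&\ge7(2i+11)+2(6i-30)>27i &&(7\le i\le12).
\end{align*}
Finally $9T(N-1)\ge18(N+4)+2(2N-14)>27(N-1)$, since $N\le14$.
\end{proof}

\section{Volumes of staircases}\label{lattice}

Here we prove Proposition \ref{propL}. For $0\le c\le s$ let $A_c\subset\NN^2$ be the layer of $A$ at level $c$, with invariants $r_c$ and $\ell_c$ as in \eqref{width}. Write $r_c=s-c+\rho_c$. Then
\[ \rho_0\ge\dots\ge\rho_s\ge0,\qquad \ell_c\ge r_c/2,\qquad h=\sum(r_c+1)(\ell_c+1). \]
For levels $0=c_0<\dots<c_j=s$, define
\[ [c_0\cdots c_j]:=\sum(c'-c)\big((2r_c+r_{c'})\ell_c+(r_c+2r_{c'})\ell_{c'}\big), \]
summed over consecutive levels $c<c'$ of the list. By \eqref{prism}, every convex combination of these brackets is a lower bound for $\Vol A$.

\subsection{Height four}
Expanding $\frac1{15}\big(8[0134]+6[024]+[04]\big)$, the coefficient of $\ell_c$ is $\frac{16}5(r_c+1)$ plus a nonnegative combination of the $\rho$'s. Using $\ell_c\ge r_c/2$ on the second part gives
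\begin{equation}\label{height4}
\Vol A\ge\tfrac{16}5(h-15)-\tfrac85\textstyle\sum\rho_c+Q,
\end{equation}
where
\begin{align*}
15\,Q&=8\rho_0\rho_1+16\rho_1\rho_3+8\rho_3\rho_4+12\rho_0\rho_2+12\rho_2\rho_4+4\rho_0\rho_4\\
&\ge8\rho_1^2+12\rho_2^2+16\rho_3^2+24\rho_4^2 .
\end{align*}
Since $h\ge35+\frac12\sum\rho_c(\rho_c+11-2c)$, we get
\[ \Vol A-3h+41\ge Q+\tfrac1{10}\textstyle\sum\rho_c(\rho_c-5-2c)\ge-\frac35-\frac1{15}, \]
the two negative terms coming from $c=0$ and $c=1$. So $\Vol A\ge3h-41$. As $\sum\rho_c\le\sqrt{10h}$, \eqref{height4} also shows that $\Vol A-3h\to\infty$ with $h$. This proves (b) for $s=4$, and (a) for $s=4$ and $h\ge47$.

Let $h\le46$. If $\rho_0\ge1$, then $[04]\ge100$, which suffices for (a). If $\rho=0$, then \eqref{height4} suffices for $h\ge42$. For $37\le h\le41$, the set $A$ contains $(5,0,0)$ and one of $(6,0,0)$, $(4,1,0)$, so $\Vol A\ge4\cdot21$. For $h=36$ we have $\Vol A=80$. For $h=35$ we have $\Vol A=64=h+29$.

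\subsection{Height at least five}
Removing the bottom layer leaves a saturated staircase of height $s-1$. The slab $0\le c\le1$ of $\conv A$ contains part of the pyramid over $A_0$ with apex $(0,0,s)$. So its normalized volume is at least $(3-\frac3s+\frac1{s^2})\,2r_0\ell_0\ge\frac{122}{25}r_0\ell_0$. Putting the layer back therefore increases $\Vol A-3h$ by at least
\[ \tfrac{122}{25}r_0\ell_0-3(r_0+1)(\ell_0+1). \]
For $r_0\ge6$ this is at least $|A_0|/10$. For $r_0=5$, which occurs only when $s=5$, it equals $\frac{16}{15}(|A_0|-21)-2\ge-2$. Now (b) follows from the case $s=4$. It implies (a), as $h\ge56$.

\subsection{Height three}
Set $\alpha:=\rho_0+\rho_3$ and $\beta:=\rho_1+\rho_2$. Expanding $\frac1{10}\big([03]+3[013]+3[023]+3[0123]\big)$ gives
\begin{equation}\label{height3}
\Theta:=10\Vol A-27(h-10)\ge3B,
\end{equation}
where
\[ B:=(\alpha+2\beta)(\ell_0+\ell_3-3)+(2\alpha+\beta)(\ell_1+\ell_2-3). \]
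Since $A$ is saturated and contains $(0,0,3)$, we also have
\begin{equation}\label{sat}
\rho_1\ge\lfloor2\rho_0/3\rfloor,\qquad\rho_2\ge\lfloor\rho_1/2\rfloor .
\end{equation}

\begin{proof}[Proof of Proposition \ref{propL}(a) for $s=3$]
We want the integer $\Theta$ to be nonnegative. If $\rho=0$, then $B=0$. If $\rho_0\ge3$, then $\alpha,\beta\ge3$ by \eqref{sat}, and $B\ge0$. So let $\rho_0\in\{1,2\}$.

\smallskip
\emph{Case 1: $(1,0,3)\in A$.} Then $\ell_c-\frac{3-c}2$ is at least $\frac12$, and at least $1$ unless $\rho_c=1$. It follows that $B\ge0$ unless $\rho$ is
\[ (1,1,1,0),\qquad(1,1,1,1)\qquad\text{or}\qquad(2,1,1,1). \]
At $\ell_c=r_c/2$ these give $(h,B)=(32,-7)$, $(34,-6)$, $(40,-4)$. Each further point raises $B$ by at least $1$, $\frac65$, $1$ respectively. So we may assume $h\le38$ in the first two cases and $h\le43$ in the third.

In the third case $[03]\ge93$ suffices. In the first two, $A$ contains $\Delta_4\setminus\{(0,0,4),(0,1,3)\}$. This set has $\Vol=62$, and its face of degree $4$ has normalized area $14$. If $(5,0,0)\in A$, then $\Vol A\ge76$, which suffices. Otherwise $A\subset\Delta_4$, and $(h,\Vol A)$ is $(33,62)$ or $(34,63)$.

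\smallskip
In the remaining cases $r_3=\ell_3=0$.

\smallskip
\emph{Case 2: $|A_2|\ge5$.} Then $\ell_2\ge\frac32$ if $r_2=1$. If $(r_0,r_1,r_2)=(4,2,1)$, elementary moves from $A_2$ give $\ell_1\ge2$, so $B\ge0$. By \eqref{sat} there are six other triples. For each of them, the coefficient of $\ell_c$ in $\frac1{25}\big(16[0123]+9[023]\big)$ is at least $\frac{27}{10}(r_c+1)$ for $c\le2$. So it is enough to evaluate at the least possible $\ell_c$:
\[
\begin{array}{c|cccccc}
r_0r_1r_2&431&531&432&532&542&543\\ \hline
h&31&37&32&38&43&47\\
{[0123]}&58&70&60&72&93&107\\
{[023]}&57&79&60&82&82&107\\
\Theta\ge&9.4&3.4&6&0&-0.6&71
\end{array}
\]
Since $\Theta$ is an integer, $\Theta\ge0$.

\smallskip
\emph{Case 3: $|A_2|\le4$.} Then $r_2=1$ and $h\le|A_0|+|A_1|+5$. Set $E_c:=|A_c|-\binom{r_c+2}2\ge0$. The brackets $[03]$ and $[013]$ give the following lower bounds $\Theta'$ and $\Theta''$ for $\Theta$:
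\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
(r_0,r_1)&\Theta'&\Theta''\\ \hline
(5,3)&48+23E_0-27E_1&-32-\frac{16}3E_0+\frac{61}2E_1\\
(4,3)&-60+21E_0-27E_1&10-5E_0+28E_1\\
(4,2)&48+21E_0-27E_1&-72-7E_0+\frac{79}3E_1
\end{array}
\]
In the first row $\Theta'+\Theta''>0$. In the second row the same holds for $E_0\ge4$. For $E_0\le3$ we have $\Theta''\ge0$, except at $(E_0,E_1)=(3,0)$, where $\Theta'>0$. In the third row $h\ge31$ gives $E_0+E_1\ge5$. Then $\Theta'>0$ if $E_1\le3$, and $2\Theta'+3\Theta''=21E_0+25E_1-120>0$ if $E_1\ge4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propL}(c)]
It suffices to prove $\Vol A>3h-44$. If $\rho=0$, that is $(0,4,0)\notin A$, we may assume $\ell_3=0$. The hypothesis gives $\ell_0\le\frac14(9+7+6+5)$, so
\[ \Vol A\ge\tfrac18\big(6[0123]+[023]+[03]\big)=3h-30-2\ell_0>3h-44 .\]
Let $\rho\ne0$. By \eqref{height3} it suffices to show that $C:=B-h+56\ge0$. We have
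\begin{multline*}
C=(2\beta+\rho_3-4)\ell_0+(2\alpha+\rho_2-3)\ell_1+(2\alpha+\rho_1-2)\ell_2\\
+(2\beta+\rho_0-1)\ell_3-10(\alpha+\beta)+46 .
\end{multline*}
If $\rho_2=0$, then $(\rho_0,\rho_1)$ is $(1,0)$, $(1,1)$ or $(2,1)$ by \eqref{sat}. Correspondingly, $C$ is at least $36-4\ell_0-\ell_1$, $26-2\ell_0-\ell_1$ or $16-2\ell_0$. These are positive, since the hypothesis gives $\ell_0,\ell_1\le7$.

If $\rho_2\ge1$, all coefficients of the $\ell_c$ are nonnegative. Substituting $\ell_c=r_c/2$ gives
\[ C\ge(2\beta-9)(\rho_0-4)+\rho_2(\rho_1+1)+\rho_3(\rho_0+2\beta-6). \]
The last term is negative only for $\rho=(1,1,1,1)$, where the sum is $16$. By \eqref{sat}, the first term is negative only when $(\rho_0,\rho_1,\rho_2)$ is $(5,3,1)$, $(3,3,2)$ or $(3,3,3)$. In these cases it is at least $-3$, and the second term is at least $4$.
\end{proof}

\section{Final remarks}\label{final}

The line $d=3n-9$ is the exact threshold for boundedness of the uniruledness degree, with no restriction on $n$.

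\begin{cor}
There is a constant $M$ such that every pair as in Theorem \ref{conics} with $d<3n-9$ is uniruled of $H$-degree at most $M$. No such constant exists for the pairs with $d=3n-9$.
\end{cor}

\begin{proof}
The second assertion is in Example \ref{ex1}. For the first, we may assume $n<n_0$ by Theorem \ref{quartics}. By Castelnuovo's bound, a general curve section $C$ has genus at most $d-2$, so $K_X\cdot C\le-6$. By \cite[Thm.~5]{MM}, through each point of $C$ passes a rational curve of degree at most $6\,H\cdot C/(-K_X\cdot C)\le d<3n_0$.
\end{proof}

We have not determined the best values of $n_0$ and $M$. The pairs $(\PP^3,\cO(6))$ and $(\PP^3,\cO(7))$ have $d=3n-33$ and $d=3n-14$, so $n_0\ge120$ and $M\ge7$. Whether equality holds is a question about the bounded region $3n-40\le d<3n-9$, $n<n_0$, which our arguments leave open.

\end{document}
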